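\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\ep}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\gs}{{\mathcal G}}
\newcommand{\esm}{{\mathcal E}_M}
\newcommand{\ns}{{\mathcal N}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cinfty}{{\mathcal C}^\infty}
\newcommand{\comp}{\subset\subset}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ub}{\underline{u}_\eps}
\newcommand{\vb}{\underline{v}_\eps}
\newtheorem{thr}{\hspace*{-1.1mm}}[section]
\newcommand{\bt}{\begin{thr} {\bf Theorem. }}
\newcommand{\bp}{\begin{thr} {\bf Proposition. }}
\newcommand{\blem}{\begin{thr} {\bf Lemma. }}
\newcommand{\bd}{\begin{thr} {\bf Definition. }}
\newcommand{\brems}{\begin{thr} {\bf Remarks. }\rm}
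\newcommand{\et}{\end{thr}}

\begin{document}

\title{A direct proof of the characterization of equivalence for
manifold-valued generalized functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kunzinger, Steinbauer and Vickers showed that equivalence of moderate nets of
maps between manifolds can be tested without derivatives: in charts, by a
Riemannian distance, or by composition with smooth functions. We give a short
proof from the definitions. A product of two cut-off functions yields the
estimates for derivatives within a single chart, and the conditions of order
zero are compared by means of charts containing two prescribed points. The
method also covers generalized vector bundle homomorphisms and hybrid
generalized functions. It shows, in addition, that the convergence requirement
in the definition of equivalence is redundant.
\end{abstract}

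\section{Introduction}\label{intro}

A basic fact in Colombeau's theory of generalized functions (\cite{c1,book}) is
that if a moderate net decays faster than every power of the parameter, then so
do all its derivatives. It is due to Grosser (\cite{found}, Th.\ 13.1) and rests
on an interpolation argument of Landau \cite{Lan}. When Kunzinger introduced the
space $\gs[X,Y]$ of generalized functions with values in a manifold, he left the
corresponding statement open (\cite{gfvm}, Remark 2.11). The obstacle is that
the difference $\psi\circ u_\eps-\psi\circ v_\eps$ of two nets in a chart
$(W,\psi)$ of $Y$ is defined on a set which depends on $\eps$ and may be too
small for Landau's argument. The question was settled by Kunzinger, Steinbauer
and Vickers in the main theorem of \cite{KSV} (Th.\ 3.3), which gives five
descriptions of equivalence. They also proved versions for maps into vector
bundles (\cite{KSV}, Th.\ 4.2 and 5.4).

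The proof in \cite{KSV} goes from charts to functions on $Y$ and back. The first
passage uses a covering fine enough to keep the two nets in a common chart,
together with a Lipschitz lemma (\cite{gfvm}, Lemma 2.5). The second uses a
subsequence argument and Grosser's theorem. The description by distances is
quoted from \cite{gfvm}, Th.\ 2.10, whose proof needs geodesically convex
neighborhoods, a further subsequence argument, an auxiliary metric and a
comparison lemma for Riemannian distances. Later proofs, written for full
Colombeau algebras, keep the passage through functions on $Y$. Kunzinger and
Nigsch \cite{KN} replace one subsequence argument by a Whitney embedding. The
most economical treatment known to us is that of Nigsch (\cite{Nig}, Sec.\ 4
and 5). He first proves the description by distances, deduces that composition
preserves equivalence of order zero, and returns to charts as in \cite{KSV}.
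Vector bundles are handled there by embedding them into trivial ones.

The purpose of this note is to give a simpler proof, in the special setting of
\cite{KSV}. We localize the pair $(u_\eps,v_\eps)$ in $Y\times Y$, and do so in
two ways. First, for $\chi\in\D(W)$ the net
\[
(\chi\circ u_\eps)\,(\chi\circ v_\eps)\,(\psi\circ u_\eps-\psi\circ v_\eps)
\]
is defined on all of $X$, and it is negligible directly by the hypothesis in the
chart $\psi$. Kunzinger's question is thus answered without passing to another
chart and without any Lipschitz estimate or distance (Proposition \ref{key}).
Second, any two points of $Y$ lie in a common chart, so the sets $W\times W$
cover all of $Y\times Y$. Hence it is never necessary to know in advance that
$u_\eps$ and $v_\eps$ are close. This removes both subsequence arguments and the
fineness condition on coverings, and the only Riemannian geometry left is the
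definition of the distance. It also gives a slightly stronger result (Theorem
\ref{main}). In Section \ref{bundles} the same proposition is applied to vector
bundles.

No result from Colombeau theory is assumed. We do retain two ingredients of the
earlier proofs, and prove both. One is Landau's interpolation, which we carry
out for all orders at once by the classical formula for iterated differences.
The other is the chain rule estimate of Lemma \ref{mod}, which belongs to
\cite{KSV}, Prop.\ 3.2, as does the use of cut-off coordinates as test
functions. The next section collects the definitions.

\section{Generalized functions on manifolds}\label{defs}

Let $X$, $Y$ be smooth paracompact Hausdorff manifolds and $I=(0,1]$. We write
$K\comp V$ for a compact subset $K$ of $V$, and $\D(Y)$ for the compactly
supported elements of $\cinfty(Y)$. As usual, chart domains need not be
connected (cf.\ the proof of \cite{gfvm}, Prop.\ 2.1). The distance $d_h$ of a
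Riemannian metric $h$ is infinite between different components.

Below, $(V,\varphi)$ and $(W,\psi)$ are charts in $X$ and $Y$, and
$\partial^\alpha$ denotes a partial derivative in the coordinates $\varphi$. Let
$a_\eps$ ($\eps\in I$) be smooth scalar-, vector- or matrix-valued functions
defined near sets $A_\eps\subseteq V$. We call $(a_\eps)_\eps$ {\em moderate on}
$A_\eps$ if
\[
\forall\alpha\ \exists N\in\N:\quad
\sup_{A_\eps}|\partial^\alpha a_\eps|=O(\eps^{-N})\qquad(\eps\to0),
\]
where $\sup\emptyset=0$. For arbitrary functions and sets, ``$a_\eps=
O(\eps^\infty)$ on $A_\eps$'' means that $\sup_{A_\eps}|a_\eps|=O(\eps^q)$ for
every $q\in\N$. This notation says nothing about derivatives.

The space $\esm(X)$ consists of the nets in $\cinfty(X)^I$ which are moderate on
each $L\comp V$, for each chart. (Since a differential operator is locally a
combination of the $\partial^\alpha$, this agrees with the definition by
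differential operators in \cite{KSV}.) As in \cite{KSV}, $\ns(X)$ consists of
the elements of $\esm(X)$ which are $O(\eps^\infty)$ on each $K\comp X$. The
following notions are those of \cite{gfvm}; see also \cite{KSV}, Def.\ 2.1--2.3.

\bd\label{defmod}
A net $(u_\eps)_\eps\in\cinfty(X,Y)^I$ belongs to $\esm[X,Y]$ if
\begin{itemize}
\item[(a)] it is c-bounded: for each $K\comp X$ there is $K'\comp Y$ containing
$u_\eps(K)$ for all small $\eps$;
\item[(b)] $(\psi\circ u_\eps)_\eps$ is moderate on $L\cap u_\eps^{-1}(L')$, for
all charts and all $L\comp V$, $L'\comp W$.
\end{itemize}
\et

For two such nets we abbreviate
\[
S_\eps(L,L'):=L\cap u_\eps^{-1}(L')\cap v_\eps^{-1}(L').
\]

\bd\label{defequ}
For $(u_\eps)_\eps,(v_\eps)_\eps\in\esm[X,Y]$ we write
$(u_\eps)_\eps\sim(v_\eps)_\eps$ if
\begin{itemize}
\item[(a)] $d_h(u_\eps,v_\eps)\to0$ uniformly on compact sets, for a Riemannian
metric $h$ on $Y$;\footnote{The proofs below are valid whether this is required
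for some $h$ or for every $h$.}
\item[(b)] $\partial^\alpha(\psi\circ u_\eps-\psi\circ v_\eps)=O(\eps^\infty)$
on $S_\eps(L,L')$, for all $\alpha$, all charts and all $L\comp V$,
$L'\comp W$.
\end{itemize}
We write $(u_\eps)_\eps\sim_0(v_\eps)_\eps$ if (a) holds and (b) holds for
$\alpha=0$.
\et

The space $\gs[X,Y]$ is the quotient of $\esm[X,Y]$ by $\sim$.

\section{Equivalence of generalized functions valued in a manifold}\label{mainsec}

We first record a consequence of the chain rule.

\blem\label{mod}
If $(u_\eps)_\eps\in\esm[X,Y]$ and $f\in\cinfty(Y)$, then
$(f\circ u_\eps)_\eps\in\esm(X)$.
\et

\pr Let $L\comp V$. For small $\eps$ the maps $u_\eps$ send a compact
neighborhood of $L$ into a fixed compact set. By a partition of unity we may
therefore assume that $L':=\supp f\comp W$ for a chart $(W,\psi)$. Then
$f\circ u_\eps$ vanishes off the closed set $u_\eps^{-1}(L')$. On
$L\cap u_\eps^{-1}(L')$, each derivative of
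$f\circ u_\eps=(f\circ\psi^{-1})\circ(\psi\circ u_\eps)$ is a polynomial in
derivatives of $\psi\circ u_\eps$, with coefficients bounded independently of
$\eps$. Now apply Definition \ref{defmod} (b).
\ep

The next result contains the whole passage from order zero to higher orders.

\bp\label{key}
Let $(u_\eps)_\eps,(v_\eps)_\eps\in\esm[X,Y]$, fix charts $(V,\varphi)$ and
$(W,\psi)$, and let $a_\eps$ be smooth on
$V\cap u_\eps^{-1}(W)\cap v_\eps^{-1}(W)$. Suppose that $(a_\eps)_\eps$ is
moderate and $O(\eps^\infty)$ on $S_\eps(L,L')$ for all $L\comp V$, $L'\comp W$.
Then every $\partial^\alpha a_\eps$ is $O(\eps^\infty)$ on each of these sets.
\et

\pr Identify $V$ with $\varphi(V)$. Fix $L$, $L'$ and
$\partial^\alpha=\partial_{j_1}\cdots\partial_{j_k}$. Choose a neighborhood
$M\comp V$ of $L$ and $\chi\in\D(W)$ equal to $1$ near $L'$. Extended by zero,
\[
g_\eps:=(\chi\circ u_\eps)\,(\chi\circ v_\eps)\,a_\eps
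\]
is smooth on $V$, and $M\cap\supp g_\eps\subseteq S_\eps(M,\supp\chi)$. Hence
$g_\eps=O(\eps^\infty)$ on $M$, and Lemma \ref{mod} and the Leibniz rule give
$\sup_M|\nabla\partial^\alpha g_\eps|=O(\eps^{-N})$ for some $N$.

Put $\Delta_jg(x):=g(x+te_j)-g(x)$. For all sufficiently small $t>0$ (depending
only on $L$, $M$, $k$) and all $x\in L$, the fundamental theorem of calculus
gives
\[
t^{-k}\Delta_{j_1}\cdots\Delta_{j_k}g_\eps(x)=
\int_{[0,1]^k}\partial^\alpha g_\eps
\big(x+t(s_1e_{j_1}+\dots+s_ke_{j_k})\big)\,ds .
\]
Comparing the integrand with $\partial^\alpha g_\eps(x)$ we obtain
\[
\sup_L|\partial^\alpha g_\eps|\le
(2/t)^k\sup_M|g_\eps|+kt\sup_M|\nabla\partial^\alpha g_\eps| .
\]
For $q\in\N$ and $t=\eps^{N+q}$ both terms are $O(\eps^q)$. This proves the
assertion, because $g_\eps=a_\eps$ near $S_\eps(L,L')$.
\ep

We can now prove \cite{KSV}, Th.\ 3.3, to which we add condition (vi).

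\bt\label{main}
For $(u_\eps)_\eps,(v_\eps)_\eps\in\esm[X,Y]$, conditions (i)--(v) below are
equivalent. If $\dim Y>0$, they are also equivalent to (vi).
\begin{itemize}
\item[(i)] $(u_\eps)_\eps\sim(v_\eps)_\eps$.
\item[(ii)] $(u_\eps)_\eps\sim_0(v_\eps)_\eps$.
\item[(iii)] $d_h(u_\eps,v_\eps)=O(\eps^\infty)$ on each $K\comp X$, for every
Riemannian metric $h$ on $Y$.
\item[(iv)] $(f\circ u_\eps-f\circ v_\eps)_\eps\in\ns(X)$ whenever $f\in\D(Y)$.
\item[(v)] $(f\circ u_\eps-f\circ v_\eps)_\eps\in\ns(X)$ whenever
$f\in\cinfty(Y)$.
\item[(vi)] $\psi\circ u_\eps-\psi\circ v_\eps=O(\eps^\infty)$ on
$S_\eps(L,L')$, for all charts and all $L\comp V$, $L'\comp W$.
\end{itemize}
\et

\pr If $Y$ is discrete, each of (i)--(v) says that on any compact set
$u_\eps=v_\eps$ for small $\eps$. So let $\dim Y>0$. The implications
(i)$\Rightarrow$(ii)$\Rightarrow$(vi) and (v)$\Rightarrow$(iv) are trivial.

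\smallskip\noindent(vi)$\Rightarrow$(iii):
For any chart $(W,\psi)$ and any $L'\comp W$ there is $C>0$ with
\begin{equation}\label{dist}
\min\{1,d_h(y,z)\}\le C\,|\psi(y)-\psi(z)|\qquad(y,z\in L').
\end{equation}
Indeed, choose $\delta>0$ such that the closed $\delta$-neighborhood of
$\psi(L')$ lies in $\psi(W)$. On this compact set the derivative of $\psi^{-1}$
is bounded with respect to $h$. If $|\psi(y)-\psi(z)|\le\delta$, the image under
$\psi^{-1}$ of the segment from $\psi(y)$ to $\psi(z)$ therefore gives
(\ref{dist}). Otherwise $C\ge1/\delta$ suffices.

Any two distinct points of $Y$ lie in a common chart: take charts around them
with disjoint domains and bounded images, and translate one image away from the
other. Thus the interiors of the squares $L'\times L'$, with $L'$ compact in a
chart domain, cover $Y\times Y$. Let $L\comp V$. By c-boundedness, finitely many
fixed squares cover $(u_\eps,v_\eps)(L)$ for all small $\eps$, that is, the
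corresponding sets $S_\eps(L,L')$ cover $L$. By (vi) and (\ref{dist}),
$\min\{1,d_h(u_\eps,v_\eps)\}=O(\eps^\infty)$ on $L$, and hence
$d_h(u_\eps,v_\eps)=O(\eps^\infty)$ on $L$. Every $K\comp X$ is a finite union
of such sets $L$.

\smallskip\noindent(iii)$\Rightarrow$(v):
The net in (v) is moderate by Lemma \ref{mod}. To estimate it on $K\comp X$ we
may take $f\in\D(Y)$, by c-boundedness. Then $\|df\|_h$ is bounded by some
$C>0$, so $|f\circ u_\eps-f\circ v_\eps|\le C\,d_h(u_\eps,v_\eps)$.

\smallskip\noindent(iv)$\Rightarrow$(vi):
On $L'$, each component of $\psi$ agrees with some $f\in\D(Y)$.

\smallskip\noindent(vi)$\Rightarrow$(i):
Part (a) of Definition \ref{defequ} follows from (iii). Part (b) is Proposition
\ref{key} for $a_\eps=\psi\circ u_\eps-\psi\circ v_\eps$.
\ep

\brems\label{rem}
\begin{itemize}
\item[(i)] For $\dim Y>0$, condition (a) of Definition \ref{defequ} is thus
redundant. Moreover, the proof uses (vi) only for a family of charts such that
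any two points of $Y$ lie in one of them. The charts over which a given vector
bundle is trivial form such a family, by the same construction.
\item[(ii)] The proof of Lemma \ref{mod} uses Definition \ref{defmod} (b) only
for an atlas of $Y$. Conversely, moderateness of $(f\circ u_\eps)_\eps$ for all
$f\in\D(Y)$ gives (b) in every chart, since the components of $\psi$ agree with
such functions near $L'$.
\item[(iii)] Although we do not need it, the remaining assertion of \cite{KSV},
Prop.\ 3.2 follows by a variant of the argument given there. It states that
$(u_\eps)_\eps$ is c-bounded if $(f\circ u_\eps)_\eps\in\esm(X)$ for all
$f\in\cinfty(Y)$. Take a locally finite partition of unity in $\D(Y)$. If
c-boundedness fails on $K$, we can inductively choose $\eps_j<1/j$,
$y_j\in u_{\eps_j}(K)$ and distinct members $\rho_j$ of the partition with
$\rho_j(y_j)>0$. Then $f=\sum_je^{1/\eps_j}\rho_j/\rho_j(y_j)$ is smooth and
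$f(y_j)\ge e^{1/\eps_j}$, contradicting moderateness.
\end{itemize}
\et

\section{Equivalence of generalized maps into a vector bundle}\label{bundles}

Let $E\to X$ and $\pi:F\to Y$ be vector bundles, where $F$ has fiber $\K^{m'}$
($\K=\R$ or $\C$). We treat nets of vector bundle homomorphisms $u_\eps:E\to F$
(\cite{gfvm}) and hybrid nets of smooth maps $u_\eps:X\to F$ (\cite{curv})
together. In either case $\ub:X\to Y$ denotes the base map, and $S_\eps(L,L')$
is formed with the base maps.

Let $\Psi=(\psi\circ\pi,\boldsymbol\psi)$ be a vector bundle chart of $F$ over
$(W,\psi)$. The {\em fiber part} $u_\eps^\Psi$ is the following function on
$V\cap\ub^{-1}(W)$. For hybrid nets it is $\boldsymbol\psi\circ u_\eps$. For
homomorphisms we also choose a vector bundle chart of $E$ over $(V,\varphi)$,
and $u_\eps^\Psi(p)$ is the matrix of $u_\eps|_{E_p}$ in these charts.

\bd\label{defvb}
Such a net is moderate if $(\ub)_\eps\in\esm[X,Y]$ and $(u_\eps^\Psi)_\eps$ is
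moderate on $L\cap\ub^{-1}(L')$. Two moderate nets are equivalent if
$(\ub)_\eps\sim(\vb)_\eps$ and
$\partial^\alpha(u_\eps^\Psi-v_\eps^\Psi)=O(\eps^\infty)$ on $S_\eps(L,L')$ for
every $\alpha$. The estimates are required for all charts as above and all
$L\comp V$, $L'\comp W$. Equivalence of order zero is defined likewise, with
$\sim_0$ and $\alpha=0$.
\et

For homomorphisms these are the relations $\sim_{vb}$ and $\sim_{vb0}$ of
\cite{KSV}, Sec.\ 2. For hybrid nets, \cite{KSV}, Def.\ 5.1 and 5.2 test the
base maps only in charts over which $F$ is trivial. By Remarks \ref{rem} (i) and
(ii) this makes no difference.

Let $G:=\R\times\K^{m'}$ be the trivial bundle over $\R$, and let $\Hom_c(F,G)$
consist of those $\hat f\in\Hom(F,G)$ whose base map has compact support. The
following result comprises \cite{KSV}, Th.\ 4.2 and 5.4.

\bt
For two moderate nets $(u_\eps)_\eps$, $(v_\eps)_\eps$, both in $\Hom(E,F)^I$ or
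both in $\cinfty(X,F)^I$, each of the following conditions implies the others.
\begin{itemize}
\item[(i)] The nets are equivalent.
\item[(ii)] The nets are equivalent of order zero.
\item[(iii)] $(\hat f\circ u_\eps)_\eps$ and $(\hat f\circ v_\eps)_\eps$ are
moderate and equivalent for every $\hat f\in\Hom_c(F,G)$.
\item[(iv)] The same holds for every $\hat f\in\Hom(F,G)$.
\end{itemize}
\et

\pr (i)$\Rightarrow$(ii) and (iv)$\Rightarrow$(iii) are trivial.

\smallskip\noindent(ii)$\Rightarrow$(i):
Apply Theorem \ref{main} to the base maps, and Proposition \ref{key} to
$a_\eps=u_\eps^\Psi-v_\eps^\Psi$.

\smallskip\noindent(ii)$\Rightarrow$(iv):
By the previous step, with $G$ in place of $F$, we need only check moderateness
and equivalence of order zero. Let $f$ be the base map of $\hat f$, let $\Theta$
be a vector bundle chart of $G$ over $(U,\theta)$, and let $M\comp U$,
$L\comp V$. The base maps $f\circ\ub$ and $f\circ\vb$ are c-bounded, and
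$\theta\circ f$ agrees near $f^{-1}(M)$ with an element of $\cinfty(Y)$. By
Lemma \ref{mod} and Theorem \ref{main} (v), these base maps are moderate and
satisfy condition (vi) of that theorem. So they are equivalent.

For the fiber parts, choose $K'\comp Y$ containing $\ub(L)\cup\vb(L)$ for small
$\eps$, and put $Q:=K'\cap f^{-1}(M)$. By Remark \ref{rem} (i), $Q\times Q$ is
covered by finitely many squares $L'\times L'$ with
$L'\comp W\subseteq f^{-1}(U)$, where $W$ carries a vector bundle chart $\Psi$.
It suffices to estimate for each of these $L'$. (If $Y$ is discrete, then
$\ub=\vb$ on $L$ for small $\eps$, and we use the one-point subsets of $Q$.) Let
$B$ be a smooth matrix function on $Y$ which near $L'$ represents $\hat f$ in
the charts $\Psi$, $\Theta$. Near $L\cap\ub^{-1}(L')$ we have
$(\hat f\circ u_\eps)^\Theta=(B\circ\ub)\,u_\eps^\Psi$. This net is moderate on
that set by Lemma \ref{mod}, and the same applies to $v_\eps$. On
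$S_\eps(L,L')$ the difference of the two fiber parts is
\[
(B\circ\ub-B\circ\vb)\,u_\eps^\Psi+(B\circ\vb)\,(u_\eps^\Psi-v_\eps^\Psi),
\]
which is $O(\eps^\infty)$ by Theorem \ref{main} (v) and the hypothesis.

\smallskip\noindent(iii)$\Rightarrow$(ii):
Given $\Psi$ and $L'\comp W$, choose a real $\chi\in\D(W)$ equal to $1$ on $L'$.
For any real $f\in\D(Y)$, the map
\[
\hat f(e):=\big(f(\pi(e)),\ \chi(\pi(e))\,\boldsymbol\psi(e)\big),
\]
with second entry extended by zero, lies in $\Hom_c(F,G)$. Use (iii) in the
identity chart of $G$, with the compact set $f(Y)\subseteq\R$. It shows that
\[
f\circ\ub-f\circ\vb\qquad\text{and}\qquad
(\chi\circ\ub)\,u_\eps^\Psi-(\chi\circ\vb)\,v_\eps^\Psi
\]
are $O(\eps^\infty)$ on every $L\comp V$. As $f$ is arbitrary, the first
estimate gives $(\ub)_\eps\sim_0(\vb)_\eps$ by Lemma \ref{mod} and Theorem
\ref{main} (iv). The second net equals $u_\eps^\Psi-v_\eps^\Psi$ on
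$S_\eps(L,L')$, so (ii) holds.
\ep

\end{document}
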